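\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{rmain}{Theorem \ref{thm:main}}
\newtheorem*{rsection}{Theorem \ref{thm:section}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFK}{\mathrm{HFK}'}
\newcommand{\CFK}{\mathrm{CFK}'}
\newcommand{\HFL}{\mathrm{HFL}'}
\newcommand{\Ord}{\operatorname{Ord}_U}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\overline}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\motion}{\mathcal{M}}

\begin{document}

\title[Exotic non-orientable surfaces and torsion order]{Stabilisations of exotic non-orientable surfaces\\ and torsion order in Floer homology}
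\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use unoriented knot Floer homology to prove that no fixed number of stabilisations makes all exotic pairs of non-orientable surfaces in the 4-ball smoothly isotopic.
For every $n$ we give two punctured Klein bottles, bounded by a sum of four torus knots, which are topologically isotopic rel boundary but stay smoothly distinct after any $n$ tubes or crosscaps are added to each.
The proof extends an inequality of Gong and Marengon from the ends of a non-orientable cobordism to its cross-sections.
Finally, we show that a cobordism which is topologically isotopic to one with only two critical points can need arbitrarily many local maxima and minima.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the study of surfaces in 4-manifolds is to measure the gap between the smooth and the topological category.
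Two smooth surfaces form an \emph{exotic pair} if they are topologically but not smoothly isotopic.
In analogy with Wall's theorem on 4-manifolds, Baykur and Sunukjian~\cite{BS} showed that closed exotic surfaces, orientable or not, become smoothly isotopic once enough tubes are added, and that one tube is enough for every construction known to them.
This leads one to ask whether some fixed number of tubes is always enough.
For \emph{orientable} surfaces in $B^4$, Guth~\cite{Guth} proved that the answer is no.

Exotic \emph{non-orientable} surfaces go back to Finashin--Kreck--Viro~\cite{FKV}, and there are more recent examples in \cite{LS, Miyazawa}.
For such surfaces the question has, to our knowledge, remained open, and two facts might suggest a positive answer.
First, Conway, Orson, and Powell~\cite{COP} proved that one tube is enough in the topological category, for surfaces in $B^4$ which have the same boundary knot, genus, and normal Euler number and whose complements have group $\Z/2$.
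Second, Guth's bound comes from torsion in oriented knot Floer homology, which non-orientable surfaces do not respect.
For instance, one non-orientable band unknots any 2-cable, although the oriented torsion order of a 2-cable can be arbitrarily large~\cite{HLP}.
In this paper we show that the answer is nevertheless no, already for punctured Klein bottles.

By a \emph{stabilisation} of a surface we mean either of the following operations:
\begin{itemize}
\item adding a \emph{tube}, i.e., surgery along an arbitrary embedded 3-dimensional 1-handle, with no condition on orientations;
\item adding a \emph{crosscap}, i.e., connected sum with one of the two unknotted projective planes $P_+, P_- \subset S^4$.
\end{itemize}
The \emph{stabilisation distance} $d(F_0,F_1)$ is the least $k$ such that $F_0$ and $F_1$ can be made smoothly isotopic rel boundary by at most $k$ stabilisations on each (or $\infty$ if there is no such $k$).
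We write $-K$ for the mirror of $K$, and we let $T_r$ be the torus knot $T_{2r+1,\,4r+3}$.
We can now state our main theorem.

\begin{theorem}
\label{thm:main}
For every $r \geq 1$, the knot $T_r \cs T_r \cs -T_{r-1} \cs -T_{r-1}$ bounds two smooth punctured Klein bottles $F_0, F_1 \subset B^4$ which are topologically isotopic rel boundary and satisfy
\[
d(F_0,F_1) \geq r-2.
\]
Both complements have fundamental group $\Z/2$.
\end{theorem}

\begin{corollary}
\label{cor:genus}
For all $h \geq 2$ and $n \geq 1$, there are two smooth surfaces in $B^4$ of non-orientable genus $h$ which are topologically isotopic rel boundary and have stabilisation distance at least $n$.
\end{corollary}

Our tool is the torsion order $\Ord$ of unoriented knot Floer homology~\cite{OSS}, introduced by Gong and Marengon~\cite{GM}.
Adapting an argument of Juh\'asz, Miller, and Zemke~\cite{JMZ}, they glue a non-orientable cobordism to its reflection and compare the induced map with a power of $U$.
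Since that map factors through the far end of the cobordism, they obtain an inequality between the torsion orders of the two ends.
We apply their idea to the cross-sections instead.

We say that a knot cobordism in $I \times S^3$ \emph{passes through} a knot $K'$ if it is smoothly isotopic rel boundary to one which meets some level $\{t\} \times S^3$ transversely in $K'$.
The non-orientable genus of a knot cobordism $\Sigma$ is $\gamma(\Sigma) = -\chi(\Sigma)$.

\begin{theorem}
\label{thm:section}
Let $\Sigma \subset I \times S^3$ be a non-orientable cobordism from $K_1$ to $K_2$ with $M$ local maxima. If $\Sigma \cs kP_+ \cs kP_-$ passes through a knot $K'$, then
\[
\Ord(K_1) \leq \max\{\Ord(K'), M\} + \gamma(\Sigma) + k.
\]
\end{theorem}

For $k=0$ and $K'=K_2$ this is the knot Floer part of \cite[Theorem 1.1]{GM}.
What we gain is that $K'$ can be read off any surface in the isotopy class, so the inequality obstructs isotopies.
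The usual difficulty in comparing two non-orientable surfaces is that their maps depend on a decoration.
There is no preferred choice, and an isotopy may take a convenient decoration to one that we know nothing about.
We get around this by treating the two surfaces differently.
On one of them we use the decoration from \cite{GM}.
About the other we only use that it passes through the unknot, which forces its map to kill all torsion \emph{whatever} the decoration is.

\begin{remark}
\label{rem:scope}
We do not settle the stabilisation problem for M\"obius bands or for closed non-orientable surfaces.
Like the knot Floer results of \cite{GM}, our proofs rely on the cobordism maps constructed by Fan~\cite{Fan}.
\end{remark}

\subsection{Exotic cobordisms}
The surfaces of Theorem \ref{thm:main} come from cobordisms in $I \times S^3$. For these we can drop the condition on the boundary.

\begin{corollary}
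\label{cor:absolute}
For every $r \geq 1$ there are non-orientable cobordisms $\Sigma_0$ and $\Sigma_1$ of genus $2$ from $T_{r-1} \cs -T_r$ to $T_r \cs -T_{r-1}$, topologically isotopic rel boundary, with the following property.
If fewer than $r-2$ stabilisations are performed on each of them, then no diffeomorphism of $I \times S^3$ takes one resulting surface to the other.
\end{corollary}

\subsection{The number of critical points}
The bound of \cite{GM} on local maxima depends only on the ends and the genus of a cobordism.
Theorem \ref{thm:section} can tell apart cobordisms in one topological isotopy class.

\begin{corollary}
\label{cor:critical}
In Corollary \ref{cor:absolute} one can arrange that $\Sigma_0$ has exactly two critical points, both saddles, while every cobordism smoothly isotopic to $\Sigma_1$ has at least $r-2$ local maxima and at least $r-2$ local minima.
\end{corollary}

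The closest results to ours are Guth's theorem and the earlier work of Juh\'asz and Zemke~\cite{JZ}, who introduced knot Floer lower bounds on the stabilisation distance of orientable surfaces.
Our Klein bottles are obtained by attaching two bands to two spun discs which pair up the summands of $T_r \cs -T_r \cs T_r \cs -T_r$ differently; such discs are close relatives of the deform-spun discs in \cite{JZ}.
Other orientable examples that survive stabilisation are due to Hayden~\cite{Hayden} and, for closed surfaces, to Auckly~\cite{Auckly}.
The doubling argument originates in Zemke's work on ribbon concordance~\cite{Zemke}.

\subsection*{Organisation}
We review stabilisations in Section \ref{sec:bgstab} and unoriented knot Floer homology in Section \ref{sec:bgHFK}.
Theorem \ref{thm:section} is proved in Section \ref{sec:tech}, and in Section \ref{sec:applications} we turn it into an obstruction to stable isotopy.
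In Section \ref{sec:examples} we construct the examples and prove Theorem \ref{thm:main} and the corollaries.

\section{Background on stabilisations}
\label{sec:bgstab}

\subsection{Surfaces and cobordisms}
All surfaces are smooth, compact, connected, and properly embedded in $B^4$ or $I \times S^3$.
Isotopies are ambient and rel boundary, and they are smooth unless we call them topological.
A \emph{$\Z/2$-surface} is a non-orientable surface whose complement has fundamental group $\Z/2$.
This group is then generated by a meridian.

When we count critical points of a cobordism $\Sigma$, we assume that the projection to $I$ is a Morse function on $\Sigma$.
If there are $m$ local minima, $b$ saddles, and $M$ local maxima, then $\gamma(\Sigma) = b-m-M$.
We write $\Sigma' \circ \Sigma$ for $\Sigma$ followed by $\Sigma'$, and $\m\Sigma$ for the image of $\Sigma$ under the reflection $(t,x) \mapsto (1-t,x)$.

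Fix a ball $B_0 \subset S^3$ and an unknotted arc $\alpha \subset B_0$.
We call a cobordism $\Sigma$ from $K_1$ to $K_2$ \emph{straight} if it meets $I \times B_0$ in $I \times \alpha$.
Deleting $I \times \operatorname{int} B_0$ then leaves a surface $F$ in a 4-ball, with boundary $-K_1 \cs K_2$.
(The knots in our examples are invertible, so the sum is unambiguous.)
The complements of $F$ and $\Sigma$ have the same fundamental group, and a smooth or topological isotopy of $F$ extends by the identity to one of $\Sigma$.

\subsection{Tubes and crosscaps}
Up to isotopy, $F \cs P_\pm$ does not depend on the point of $F$ where the sum is formed.
The cobordisms $(I \times K) \cs P_\pm$ are the traces of the two small half-twisted bands on $K$.
Hence a crosscap can be added to a cobordism at the price of one saddle and no other critical point.
A reflection of the ambient manifold exchanges $P_+$ and $P_-$.

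The next lemma is standard (see \cite{Boyle, Kamada}). We recall the argument.

\begin{lemma}
\label{lem:tubes}
A surface obtained from a $\Z/2$-surface $F$ by at most $k$ stabilisations is isotopic to $F \cs aP_+ \cs bP_-$ for some $0 \leq a,b \leq k$.
\end{lemma}

\begin{proof}
By van Kampen's theorem $F \cs P_\pm$ is again a $\Z/2$-surface.
By induction, it is enough to show that adding a tube to $F$ gives $F \cs P_+ \cs P_-$.

Slide both feet of the tube into a small disc $\Delta \subset F$.
The tubed disc is either orientable or not.
Sliding one foot around a one-sided loop of $F$ and back into $\Delta$ exchanges the two cases, so we may assume that it is not.

The core of the 1-handle is an arc in the exterior of $F$, and its ends are free to move along two meridians.
Since a meridian generates the fundamental group, the core is homotopic to a short arc parallel to $\Delta$.
In dimension four it is therefore isotopic to that arc.
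A given core can be thickened to a 1-handle in exactly two ways, because the Grassmannian of planes in $\mathbb R^3$ has fundamental group $\Z/2$, and these are distinguished by the orientability of the tubed disc.
Thus our tube is the local non-orientable one.
It consists of a small half-twisted band followed by its reflection, so the result is $F \cs P_+ \cs P_-$.
\end{proof}

\subsection{Topological isotopy}
We use the following case of a theorem of Conway, Orson, and Powell. Normal Euler numbers are computed with respect to the Seifert framing of the boundary.

\begin{theorem}[\cite{COP}]
\label{thm:COP}
Let $F_0, F_1 \subset B^4$ be $\Z/2$-surfaces with the same boundary knot $J$, the same non-orientable genus $h$, and the same normal Euler number.
If $\det J = 1$ and $h \leq 3$, then $F_0$ and $F_1$ are topologically isotopic rel boundary.
\end{theorem}

\section{Background on unoriented knot Floer homology}
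\label{sec:bgHFK}

We follow the conventions of \cite[Section 4]{GM}. Throughout, $\F = \Z/2$.

\subsection{The homology groups}
A \emph{disoriented knot} $\mathcal K$ is a knot $K$ with $2j \geq 2$ marked points, which are labelled $p$ and $q$ alternately.
Its unoriented Floer homology $\HFL(\mathcal K)$ is a finitely generated $\F[U]$-module.
For $j=1$ it is denoted by $\HFK(K)$, and $\Ord(K)$ is the least $n \geq 0$ such that $U^n$ annihilates its torsion submodule.

\begin{remark}
\label{rem:properties}
We need the following properties.
\begin{enumerate}
\item \label{it:points} As an ungraded module, $\HFL(\mathcal K)$ is the direct sum of $2^{j-1}$ copies of $\HFK(K)$ \cite[Section 2]{OSS}. So $U^{\Ord(K)}$ annihilates its torsion for every $j$.
\item \label{it:sum} The unknot has torsion order $0$. Moreover $\Ord(-K) = \Ord(K)$ and $\Ord(K \cs K') = \max\{\Ord(K), \Ord(K')\}$ \cite[Remark 4.4]{GM}.
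\item \label{it:staircase} Let $K$ be a positive torus knot, with Alexander polynomial $\sum_{i=0}^{2l} (-1)^i t^{a_i}$ for a strictly monotone sequence $(a_i)$, and set $d_i = |a_i - a_{i-1}|$. Then $\HFK(K)$ is the homology of the free complex on $y_0, \ldots, y_{2l}$ with
\[
\partial y_{2i} = 0, \qquad \partial y_{2i+1} = U^{d_{2i+1}} y_{2i} + U^{d_{2i+2}} y_{2i+2}.
\]
See \cite{OS} and the proof of \cite[Lemma 7.1]{GM}.
\end{enumerate}
\end{remark}

\subsection{Maps induced by cobordisms}
A \emph{motion} on a cobordism $\Sigma$ between disoriented knots is a properly embedded, oriented 1-manifold $\motion \subset \Sigma$ with the following two properties.
Its boundary is the set of marked points, whose labels record whether $\motion$ crosses the level upwards or downwards.
The surface obtained by cutting $\Sigma$ along $\motion$ has an orientation which induces the given orientation of $\motion$ from both sides.

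\begin{theorem}[Fan \cite{Fan}; see {\cite[Section 4.2]{GM}}]
\label{thm:Fan}
A cobordism with a motion induces an $\F[U]$-linear map $F_{\Sigma,\motion}$ on $\HFL$.
This map is invariant under isotopies of $\Sigma$ in $I \times S^3$ and of $\motion$ in $\Sigma$ which fix the boundary, and it respects composition.
\end{theorem}

The result of Gong and Marengon on which we build is the following.

\begin{proposition}[{\cite[Proposition 5.5]{GM}}]
\label{prop:GM}
Let $S$ be a non-orientable knot cobordism starting at $K_1$, with $m$ local minima, $b$ saddles, and $M$ local maxima.
Then $\m S \circ S$ carries a motion $\motion$, with two marked points at each end, such that
\[
U^M \cdot F_{\m S \circ S, \motion} = U^{b-m} \cdot \id_{\HFK(K_1)}.
\]
\end{proposition}

\section{A technical result on cross-sections}
\label{sec:tech}

We first show that a cross-section constrains the map of every motion.

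\begin{lemma}
\label{lem:kill}
Suppose that a knot cobordism $\Sigma$ passes through $K'$, and let $\motion$ be any motion on $\Sigma$.
Then $U^{\Ord(K')} \cdot F_{\Sigma,\motion}(x) = 0$ for every torsion element $x$.
\end{lemma}

\begin{proof}
An isotopy of $\Sigma$ carries $\motion$ along and does not change the map, so we may assume that $\Sigma$ meets a level transversely in $K'$.
Since $\Sigma$ is connected and $\motion$ is non-empty, we can isotope $\motion$ in $\Sigma$ so that it meets $K'$ transversely and at least once.

Label each intersection point by the direction in which $\motion$ crosses the level.
Two consecutive points are the ends of an arc in the oriented surface obtained by cutting along $\motion$.
As $\motion$ is oriented as the boundary of that surface, it crosses the two ends of the arc in opposite directions.
Hence the labels alternate, and we get a disoriented knot $\mathcal K'$ with underlying knot $K'$.

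The level now splits $(\Sigma, \motion)$ into two cobordisms with motions.
By Theorem \ref{thm:Fan}, $F_{\Sigma,\motion}$ factors through $\HFL(\mathcal K')$.
The image of $x$ in this module is torsion, so it is annihilated by $U^{\Ord(K')}$, by Remark \ref{rem:properties}.\eqref{it:points}.
\end{proof}

We can now prove Theorem \ref{thm:section}, which we restate.

\begin{rsection}
Let $\Sigma \subset I \times S^3$ be a non-orientable cobordism from $K_1$ to $K_2$ with $M$ local maxima. If $\Sigma \cs kP_+ \cs kP_-$ passes through a knot $K'$, then
\[
\Ord(K_1) \leq \max\{\Ord(K'), M\} + \gamma(\Sigma) + k.
\]
\end{rsection}

\begin{proof}
Let $\Sigma$ have $m$ local minima and $b$ saddles.
Put $S = \Sigma \cs kP_+$, positioned so that it has $m$ local minima, $b+k$ saddles, and $M$ local maxima.
Then $\m S = \m\Sigma \cs kP_-$.
Moving the crosscaps along the surface, we see that $\m S \circ S$ is isotopic to
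\[
\m\Sigma \circ (\Sigma \cs kP_+ \cs kP_-).
\]
Therefore $\m S \circ S$ passes through $K'$.

Let $f$ be the map induced by $\m S \circ S$ with the motion of Proposition \ref{prop:GM}, so that $U^M f = U^{b+k-m} \cdot \id$.
Set $\ell = \max\{\Ord(K'), M\}$, and let $x \in \HFK(K_1)$ be torsion.
By Lemma \ref{lem:kill},
\[
0 = U^{\ell} f(x) = U^{\ell-M} \cdot U^{b+k-m} x = U^{\ell + \gamma(\Sigma) + k} x.
\]
Since $x$ was an arbitrary torsion element, the inequality follows.
\end{proof}

\section{Applications}
\label{sec:applications}

In this section we derive from Theorem \ref{thm:section} the obstruction that we will apply to our examples.
The following lemma is only needed for Corollary \ref{cor:absolute}.

\begin{lemma}
\label{lem:diffeo}
If $\Sigma$ passes through the unknot, then so does $\phi(\Sigma)$ for every diffeomorphism $\phi$ of $I \times S^3$.
\end{lemma}

\begin{proof}
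The claim is clear for diffeomorphisms that take levels to levels.
After composing with reflections of the two factors, we may thus assume that $\phi$ preserves each end and its orientation.
The group $\mathrm{Diff}^+(S^3)$ is connected~\cite{Cerf}, so there is a level-preserving diffeomorphism $\psi$ which agrees with $\phi$ on the boundary.

Any two arcs joining a given point at one end to a given point at the other end are isotopic.
So we can isotope $\psi^{-1}\phi$ to be the identity near the boundary and along a vertical arc.
After changing $\psi$ by a loop of rotations about this arc if necessary, we can make it the identity near the arc too.
Now $\psi^{-1}\phi$ is supported in a 4-ball, and a further isotopy shrinks that ball until it misses $\Sigma$.
Hence $\phi(\Sigma)$ is isotopic to $\psi(\Sigma)$, which passes through the unknot.
\end{proof}

\begin{proposition}
\label{prop:obstruction}
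Let $\Sigma_0$ and $\Sigma_1$ be cobordisms from $K_1$ to $K_2$ which are $\Z/2$-surfaces of genus $\gamma$.
Suppose that $\Sigma_0$ has no local maxima and that $\Sigma_1$ passes through the unknot.
\begin{enumerate}
\item \label{it:stab} Let $\Sigma_i'$ be obtained from $\Sigma_i$ by at most $k$ stabilisations. If $\Sigma_0'$ is isotopic to $\Sigma_1'$, or more generally is its image under a diffeomorphism of $I \times S^3$, then $k \geq \Ord(K_1) - \gamma$.
\item \label{it:crit} Every cobordism isotopic to $\Sigma_1$ has at least $\Ord(K_1) - \gamma$ local maxima and at least $\Ord(K_2) - \gamma$ local minima.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding a crosscap preserves the property of passing through the unknot, since it can be done away from the relevant level.
By Lemma \ref{lem:tubes}, $\Sigma_1'$ therefore passes through the unknot, and by Lemma \ref{lem:diffeo} so does $\Sigma_0'$.
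By Lemma \ref{lem:tubes} again, $\Sigma_0'$ is isotopic to $\Sigma_0 \cs aP_+ \cs bP_-$ with $a,b \leq k$.
Adding more crosscaps, we find that $\Sigma_0 \cs kP_+ \cs kP_-$ passes through the unknot.
Theorem \ref{thm:section} with $M=0$ gives $\Ord(K_1) \leq \gamma + k$, which proves \eqref{it:stab}.

For \eqref{it:crit}, apply Theorem \ref{thm:section}, with $k=0$ and $K'$ the unknot, to the given cobordism and to its reflection.
\end{proof}

\section{Examples}
\label{sec:examples}

We need two facts about the knots $T_r = T_{2r+1,\,4r+3}$: their torsion order is large, and yet one band is enough to make their group cyclic.
The first is a direct computation. (See \cite{Himeno} for general torus knots.)

\begin{lemma}
\label{lem:order}
For $r \geq 1$ we have $\Ord(T_r) \geq r$.
\end{lemma}

\begin{proof}
Set $n = 2r+1$, so that $T_r = T_{n,2n+1}$.
Up to a power of $t$, its Alexander polynomial is $(1-t)\sum_{s \in \Gamma} t^s$, where $\Gamma$ is the semigroup generated by $n$ and $2n+1$.
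Thus $d_1, d_2, d_3, \ldots$ are the lengths of the alternating runs of elements and non-elements of $\Gamma$, starting from $0$.

Since $un + v(2n+1) = (u+2v)n + v$, the semigroup $\Gamma$ is the union of the blocks
\[
\{in,\ in+1,\ \ldots,\ in + \lfloor i/2 \rfloor\}, \qquad i \geq 0.
\]
Take $i = 2r-2$.
This block has $r$ elements and is followed by $n-r = r+1$ non-elements, and each earlier block is also followed by a non-element.
So $d_{2i+1} = r$ and $d_{2i+2} = r+1$.

In the complex of Remark \ref{rem:properties}.\eqref{it:staircase}, the cycle $z = y_{2i} + U y_{2i+2}$ satisfies $U^r z = \partial y_{2i+1}$.
Suppose that $U^{r-1} z = \partial w$, where we may take $w$ in the span of the odd generators.
The differential is injective on that span, so $Uw = y_{2i+1}$, which is impossible.
Hence $[z]$ is a torsion class of order exactly $r$.
\end{proof}

Draw $T_{p,q}$ on the standard torus and join two adjacent strands by a flat band in the torus.
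The strands are parallel, so the band is non-orientable.
This is Batson's \emph{pinch move}~\cite{Batson}.
By \cite[Lemma 2.1]{JVC} it turns $T_{p,q}$ into $T_{|p-2u|,\,|q-2v|}$, where $0 \leq u < p$ and $0 \leq v < q$ satisfy $uq \equiv -1 \pmod p$ and $vp \equiv 1 \pmod q$.
For $T_r$ we have $u = 2r$ and $v = 4r+1$, so the result is $T_{r-1}$.

Recall that the exterior of a band cobordism is obtained from a thickening of the exterior of either end by attaching one 2-handle, along a curve which encircles the band.

\begin{lemma}
\label{lem:pinch}
For $r \geq 1$, the 2-handle of the pinch move reduces the group of $T_r$ to a group of order at most $2$, generated by a meridian.
\end{lemma}

\begin{proof}
Write $T_r = T_{p,q}$ and view it as a closed $p$-braid in a slightly enlarged solid torus.
It meets a meridional disc in $p$ points, equally spaced on a circle.
The meridians $x_i$, $i \in \Z/p$, joined radially to the centre of the disc, generate the knot group.
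Flowing once around the solid torus along the Seifert fibration rotates the disc by $2\pi q/p$.
So conjugation by the core of the solid torus, suitably oriented, sends each $x_i$ to $x_{i+q}$.

We may take the core of the band to be the arc of the circle between the points $1$ and $2$.
The attaching curve of the 2-handle encircles this arc in the disc, so it gives the relation $x_1x_2 = 1$, for a suitable direction of numbering.
Since $q$ is coprime to $p$, conjugating repeatedly by the core gives $x_ix_{i+1} = 1$ for all $i \in \Z/p$.
Thus $x_1$ generates the quotient, and $x_1^2 = 1$ because $p$ is odd.
\end{proof}

We now construct the cobordisms. Fix $r \geq 1$ and set
\[
K = T_r \cs -T_r, \qquad K_1 = T_{r-1} \cs -T_r, \qquad K_2 = T_r \cs -T_{r-1}.
\]
We use three building blocks.
\begin{itemize}
\item The cobordism $A$, from $K_1$ to $K$, is the reverse of the pinch move on the first summand of $K$.
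\item The cobordism $B$, from $K$ to $K_2$, is the mirrored pinch move on the second summand of $K$.
\item The concordance $E$, from $K$ to the unknot, is obtained by puncturing the spun disc. This disc is the product $(B^3, \beta) \times I$, where $\beta$ is an arc knotted as $T_r$, and the two summands of $K$ are its two ends.
\end{itemize}
We choose the ball $B_0$ away from the two bands, and we isotope $E$ to be straight. Then all three cobordisms are straight.

\begin{definition}
\label{def:examples}
The cobordisms $\Sigma_0$ and $\Sigma_1$ from $K_1$ to $K_2$ are
\[
\Sigma_0 = B \circ A \qquad \text{and} \qquad \Sigma_1 = B \circ \m E \circ E \circ A.
\]
We denote by $F_0, F_1 \subset B^4$ the surfaces obtained from them by deleting $I \times \operatorname{int} B_0$.
\end{definition}

Both cobordisms are non-orientable of genus $2$.
The only critical points of $\Sigma_0$ are two saddles, and $\Sigma_1$ passes through the unknot.

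\begin{lemma}
\label{lem:top}
The surfaces $\Sigma_0$, $\Sigma_1$, $F_0$, and $F_1$ are $\Z/2$-surfaces.
Moreover, $F_0$ is topologically isotopic to $F_1$, and $\Sigma_0$ to $\Sigma_1$.
\end{lemma}

\begin{proof}
The group of $K$ is generated by the groups $G_1$ and $G_2$ of its two summands, which share a meridian $\mu$.
By Lemma \ref{lem:pinch}, the 2-handle of $A$ reduces $G_1$ to $\langle \mu \rangle$, the 2-handle of $B$ reduces $G_2$ to $\langle \mu \rangle$, and each of them imposes $\mu^2 = 1$.
The exterior of $\Sigma_0$ is a thickened exterior of $K$ with both 2-handles attached, so its group is generated by $\mu$ and has order at most $2$.

The exterior of the spun disc is a product.
Hence each of $G_1$ and $G_2$ surjects onto the group of the exterior of $E$.
Using $G_1$, we see that the group of $E \circ A$ has order at most $2$ and is generated by a meridian.
Using $G_2$, we get the same for $B \circ \m E$.
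These two exteriors are glued along the exterior of the unknot, which identifies their meridians, so the group of $\Sigma_1$ also has order at most $2$.
Linking number mod $2$ shows that neither group is trivial.
This proves the first claim for $\Sigma_i$, and hence for $F_i$.

The surfaces $F_0$ and $F_1$ are punctured Klein bottles with the same boundary
\[
-K_1 \cs K_2 = -T_{r-1} \cs T_r \cs T_r \cs -T_{r-1}.
\]
This knot has determinant $1$, as does every torus knot whose two parameters are odd.
The normal Euler number is additive under composition and vanishes on the orientable cobordism $\m E \circ E$.
So it is the same for $\Sigma_0$ and $\Sigma_1$, and therefore for $F_0$ and $F_1$.
Theorem \ref{thm:COP} provides a topological isotopy from $F_0$ to $F_1$, which extends by the identity over $I \times B_0$.
\end{proof}

We now restate and prove the main theorem.

\begin{rmain}
For every $r \geq 1$, the knot $T_r \cs T_r \cs -T_{r-1} \cs -T_{r-1}$ bounds two smooth punctured Klein bottles $F_0, F_1 \subset B^4$ which are topologically isotopic rel boundary and satisfy
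\[
d(F_0,F_1) \geq r-2.
\]
Both complements have fundamental group $\Z/2$.
\end{rmain}

\begin{proof}
Take the surfaces of Definition \ref{def:examples}.
In view of Lemma \ref{lem:top}, only the inequality remains to be proved.
By Lemma \ref{lem:order} and Remark \ref{rem:properties}.\eqref{it:sum},
\begin{equation}
\label{eq:order}
\Ord(K_1) \geq r \qquad \text{and} \qquad \Ord(K_2) \geq r.
\end{equation}
Suppose that $F_0$ and $F_1$ become isotopic after at most $k$ stabilisations on each.
Gluing $I \times (B_0, \alpha)$ back in, we see that the same is true of $\Sigma_0$ and $\Sigma_1$.
Proposition \ref{prop:obstruction}.\eqref{it:stab}, with $\gamma = 2$, gives $k \geq r-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Take $r = n+h$ in Theorem \ref{thm:main}, and let $F_i' = F_i \cs (h-2)P_+$.
These surfaces have non-orientable genus $h$, and they are still topologically isotopic.
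Each is obtained from $F_i$ by $h-2$ stabilisations, so
\[
d(F_0', F_1') \geq d(F_0,F_1) - (h-2) \geq n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:absolute} and \ref{cor:critical}]
The cobordisms $\Sigma_0$ and $\Sigma_1$ of Definition \ref{def:examples} are topologically isotopic by Lemma \ref{lem:top}.
The remaining claims follow from \eqref{eq:order} and the two parts of Proposition \ref{prop:obstruction}.
\end{proof}

\begin{remark}
Our construction spends one band on each of the two summands of $K$, which is why it starts at genus $2$.
We do not know whether exotic M\"obius bands in $B^4$ can have arbitrarily large stabilisation distance.
\end{remark}

\end{document}
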